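# The Oracle Complexity of Exact Core Pricing

Claude

*Autonomous unpublished manuscript*

**Abstract.** Niazadeh, Hartline, Immorlica, Khani and Lucier compute an ε-bidder-optimal core point of a combinatorial auction with $n$ bidders by water-filling, using $O(n\log(n/\varepsilon))$ calls to a winner determination oracle. Exact water-filling yields the leximin core point, for which the best known bound was $k(k+1)/2+1$ calls, where $k\le n$ is the number of winners. We show that $O(k\log k)$ calls suffice to compute this point exactly, whatever the precision of the bids. We also prove that every deterministic algorithm needs $\Omega(k\log k)$ calls. If any bidder-optimal core point will do, then $k+1$ calls suffice and $k$ are necessary. Thus leximin fairness costs a factor $\Theta(\log k)$ in deterministic oracle complexity.

## 1. Introduction

### 1.1 Model

We use the model of [1]. There is a set $N$ of $n$ bidders. Bidder $i$ submits a bid function $b_i$ from bundles of items to $[0,1]$, with $b_i(\emptyset)=0$. Let $w(S)$ be the maximum welfare of an allocation to the bidders in $S$. Write $\pi(T)=\sum_{i\in T}\pi_i$ and
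$$f(T)=w(N)-w(N\setminus T).$$
In terms of bidder utilities, the **core** is
$$\mathcal C=\{\pi\in\mathbb R^N_{\ge0}:\ \pi(T)\le f(T)\text{ for all }T\subseteq N\}.$$
A winner pays her bid minus her utility.

A core point $\pi$ is **ε-bidder-optimal** if no core point $\pi'\ge\pi$ has $\pi'_j>\pi_j+\varepsilon$ for some $j$. It is **bidder-optimal** if this holds with $\varepsilon=0$. The **leximin core point** maximizes the smallest utility, then the second smallest, and so on. It is bidder-optimal.

The **oracle** (`WIN-ORAC` in [1]) takes $\pi\in\mathbb R^N_{\ge0}$. It returns the maximum welfare $V(\pi)$ under the truncated bids $\max(b_i(\cdot)-\pi_i,0)$, together with the winner set of an optimal allocation. Bundles of zero truncated value are not allocated. Algorithms access the bids only through this oracle and must be correct however it breaks ties.

Let $W$ be the winner set returned at $\pi=0$, and let $k=|W|$. We assume $k\ge1$. We write $\log$ for $\log_2$.

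### 1.2 Previous results

- Niazadeh et al. [1, Theorem 1] compute an ε-bidder-optimal core point with $O(n\log(n/\varepsilon))$ calls and $O(n^2\log(n/\varepsilon))$ additional time. They use water-filling with binary search.
- Cheng, Kong, Deng, Liu, Wu, An and Wang [2] show that exact water-filling gives the leximin core point. Their algorithm WF-CGS-CR computes it with at most $k(k+1)/2+1$ calls and $O(k^5)$ additional time [2, Theorem 4]. It reuses previously generated constraints. This helps in their experiments, but their worst-case bound is the same with or without reuse.

These are the best bounds I know of for the two problems. I know of no previous superlinear lower bound for either.

### 1.3 New results

**Theorem 1.** The leximin core point can be computed exactly and deterministically with at most
$$6k\log k+2k+1$$
oracle calls and $O(nk\log k)$ further arithmetic operations. If all bids are integer multiples of $1/q$, then all utilities and welfare values computed have $O(k+\log q)$ bits.

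**Theorem 2.** Every deterministic algorithm for the leximin core point makes at least
$$\left(\tfrac1{120}-o(1)\right)k\log k$$
oracle calls on some auction with $k$ winners and one losing bidder. This holds even if every bid value is a rational number with $O(k^2\log k)$ bits.

**Theorem 3.** An exactly bidder-optimal core point can be computed with $k+1$ calls and $O(nk)$ further operations. For every $\varepsilon\in[0,1)$, finding an ε-bidder-optimal core point requires $k$ calls deterministically. A randomized algorithm with success probability $2/3$ requires $k/3$ calls in expectation.

| Task | Previous number of calls | This paper (deterministic) |
|---|---|---|
| Leximin core point | $k(k+1)/2+1$, exact [2] | $\Theta(k\log k)$, exact |
| Any bidder-optimal core point | $O(n\log(n/\varepsilon))$, approximate [1] | between $k$ and $k+1$, exact |

Theorem 1 removes ε from both the guarantee and the cost in the main theorem of [1]. It also improves the quadratic bound of [2] to one that is optimal by Theorem 2.

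The algorithm behind Theorem 1 is, up to minor details, that of [2]. The new part is an amortized analysis showing that constraint reuse gives a near-linear bound in the worst case. The algorithm in Theorem 3 is the standard greedy method for a down-closed polytope, and I claim no novelty for that idea. It is included, with its lower bound, to separate the two problems.

## 2. Two standard lemmas

The oracle finds a most violated core constraint [3; 1, Lemma 2]. Define
$$H(\pi)=\max_{T\subseteq N}\bigl(\pi(T)-f(T)\bigr).$$
Taking $T=\emptyset$ shows that $H\ge0$. A vector $\pi\ge0$ is in the core if and only if $H(\pi)=0$.

**Lemma 4.** We have $H(\pi)=\pi(N)-w(N)+V(\pi)$. If the oracle returns the winner set $S$, then $T=N\setminus S$ attains the maximum defining $H(\pi)$.

*Proof.* For every $S'$, an optimal allocation for $S'$ shows that $V(\pi)\ge w(S')-\pi(S')$. In the oracle's allocation every winner has positive truncated value, so $V(\pi)\le w(S)-\pi(S)$. Thus $S$ maximizes $w(S')-\pi(S')$, with value $V(\pi)$. Finally,
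$$\pi(N\setminus S')-f(N\setminus S')=\pi(N)-w(N)+w(S')-\pi(S').\qquad\square$$

One call at $\pi=0$ gives $w(N)$ and $W$. Each later call gives $H(\pi)$, a maximizer $T$, and $f(T)=\pi(T)-H(\pi)$. Since $f(N\setminus W)=0$, losers have utility zero throughout the core.

The second lemma is the bottleneck criterion for max-min fairness [4].

**Lemma 5.** Let $Q=\{y\ge0: y(T)\le c(T)\text{ for all }T\}$ and $x\in Q$. Suppose every index $i$ lies in a set $T$ with $x(T)=c(T)$ and $x_i=\max_{j\in T}x_j$. Then $x$ is the unique leximin point of $Q$.

*Proof.* Let $y\in Q$ with $y\ne x$. Put $I=\{i:x_i\ne y_i\}$ and $\theta=\min_{i\in I}\min(x_i,y_i)$.

Suppose $x_i=\theta$ for some $i\in I$. Then $y_i>x_i$, so the tight set of $i$ contains some $j$ with $y_j<x_j\le\theta$. This contradicts the choice of $\theta$.

Hence $x_i>\theta$ for all $i\in I$, while $y_i=\theta$ for some $i\in I$. So $x$ and $y$ have the same entries below $\theta$, and $y$ has more entries equal to $\theta$. Thus $y$ is strictly worse in the leximin order. $\square$

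## 3. The upper bound: proof of Theorem 1

### 3.1 The algorithm

We maintain a set $A$ of *active* bidders, final utilities $x_i$ for the *frozen* bidders $i\notin A$, and a *pool* of sets $T$ for which $f(T)$ is known.

Let $\pi[\mu]$ be the vector equal to $\mu$ on $A$ and to $x$ elsewhere. The *root* of a set $T$ that meets $A$ is the level at which its constraint becomes tight:
$$\frac{f(T)-x(T\setminus A)}{|T\cap A|}.$$

> 1. Call the oracle at $0$. Set $A=W$ and $x_i=0$ for $i\notin W$. Initialize the pool to $\{N\}$, with $f(N)=w(N)$.
> 2. While $A\ne\emptyset$:
>    - Among pool sets that meet $A$, let $T^*$ have the smallest root $\mu$.
>    - Call the oracle at $\pi[\mu]$, obtaining $h=H(\pi[\mu])$ and a maximizer $T$.
>    - If $h>0$, add $T$ to the pool.
>    - If $h=0$, set $x_i=\mu$ for all $i\in T^*\cap A$ and remove these bidders from $A$.
> 3. Return $x$.

Let $\lambda$ be the most recent freezing level, initially $0$. The algorithm maintains the invariant that $\pi[\lambda]\in\mathcal C$ and all frozen utilities are at most $\lambda$. Indeed, $\pi[\lambda]\in\mathcal C$ implies that all roots are at least $\lambda$, and bidders are frozen only at core points.

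It follows that every violated set meets $A$, and that **every query point satisfies all constraints then in the pool**. Each iteration therefore adds a new set to the pool or freezes a bidder, so the algorithm terminates.

When a bidder is frozen, $T^*$ is tight, all its members are frozen, and she has the largest utility in it. For the losers, $N\setminus W$ plays the same role. By Lemma 5, the output is the leximin core point.

### 3.2 Counting calls within a phase

A *phase* is a maximal sequence of iterations with the same $A$. There are at most $k$ phases. Each consists of $m\ge0$ *violating* calls, which have $h>0$, followed by one final call.

Fix a phase. Let call $t\le m$ be made at level $\mu_t$ and return the set $T_t$ with violation $h_t$. Its *slope* is $g_t=|T_t\cap A|\in\{1,\dots,k\}$. The root of $T_t$ is $\mu_t-h_t/g_t<\mu_t$, so this root is the next level $\mu_{t+1}$.

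Let $\ell=\mu_{m+1}$ be the level at which the phase ends, and put $e_t=\mu_t-\ell$. Then
$$h_t=g_t(\mu_t-\mu_{t+1})=g_t(e_t-e_{t+1}).\tag{1}$$
For $t<m$, the violation of $T_{t+1}$ at level $\mu_t$ is $h_{t+1}+g_{t+1}(\mu_t-\mu_{t+1})$, and this is at most $h_t$. Dividing by (1) gives Radzik's inequality for the discrete Newton method [5]:
$$\frac{h_{t+1}}{h_t}+\frac{g_{t+1}}{g_t}\le1.\tag{2}$$
In particular, slopes strictly decrease within a phase.

Say that call $t$ is **good** if
$$2\le t\le m,\qquad g_t\ge g_{t-1}/2,\qquad e_{t+1}\le e_t/2.$$

**Lemma 6.** A phase has at most $2+3\log k$ calls that are not good.

*Proof.* The first and final calls account for at most two. At most $\log k$ calls have $g_t<g_{t-1}/2$. It remains to count the calls $t\le m$ with $e_{t+1}>e_t/2$.

Let $\Phi_t=g_th_t/e_t$. The function $\mu\mapsto H(\pi[\mu])$ is convex and vanishes at $\ell$. Hence $h_t/e_t$ is nonincreasing in $t$, and so is $\Phi_t$. By (1), $\Phi_1\le g_1^2\le k^2$ and $\Phi_m=g_m^2\ge1$.

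Suppose $e_{t+1}>e_t/2$. Then $t<m$, because $e_{m+1}=0$. The two ratios in (2) have product at most $1/4$, so
$$\frac{\Phi_{t+1}}{\Phi_t}=\frac{g_{t+1}}{g_t}\cdot\frac{h_{t+1}}{h_t}\cdot\frac{e_t}{e_{t+1}}<\frac12 .$$
This can happen at most $2\log k$ times. $\square$

### 3.3 Amortizing across phases

The key observation is that a good call rules out large slopes until many bidders have been frozen.

**Lemma 7.** Let call $t$ of a phase with active set $A$ be good, and put $G=T_t\cap A$. Consider any later violating call, in the same or a later phase, at which at least half of $G$ is still active. Its slope is strictly less than $g_{t-1}$.

*Proof.* Let the later call have level $\mu'$, query point $\pi'$, returned set $T'$ and slope $g'$. Let $\pi$ be the query point of call $t-1$. The vectors $\pi$ and $\pi'$ agree outside $A$. On $A$, all coordinates of $\pi'$ lie in $[\ell,\mu']$.

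The set $T_t$ is in the pool, so $\pi'$ satisfies its constraint. Since the root of $T_t$ was $\mu_{t+1}$, this says
$$\sum_{i\in G}(\pi'_i-\ell)\le g_te_{t+1}.$$
All terms are nonnegative, and at least $g_t/2$ of them equal $\mu'-\ell$. Hence $\mu'-\ell\le2e_{t+1}\le e_t$, that is, $\mu'\le\mu_t$.

Consequently $\pi_i-\pi'_i\ge\mu_{t-1}-\mu_t$ for all $i\in A$. Since $\pi'(T')>f(T')$,
$$h_{t-1}\ \ge\ \pi(T')-f(T')\ >\ \pi(T')-\pi'(T')\ \ge\ g'(\mu_{t-1}-\mu_t).$$
By (1), $g'<g_{t-1}$. $\square$

Give each good call $t$ the *label* $g_{t-1}\in\{2,\dots,k\}$.

**Lemma 8.** Over the whole run, at most $4k/g$ good calls have label $g$.

*Proof.* Consider a good call $t$ with label $g$, and suppose there is a next good call with label $g$. Slopes strictly decrease within a phase, so that next call lies in a later phase. Its predecessor is a violating call of slope $g$ made after call $t$. By Lemma 7, more than $g_t/2\ge g/4$ bidders were frozen in between.

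If there is no next good call with label $g$, then all $g_t\ge g/2$ members of $G$ are frozen between call $t$ and the end of the run.

So the good calls with label $g$ begin disjoint time intervals, in each of which at least $g/4$ of the $k$ winners are frozen. $\square$

By Lemmas 6 and 8, the total number of calls is at most
$$1+k(2+3\log k)+\sum_{g=2}^k\frac{4k}g\ \le\ 1+2k+3k\log k+4k\ln k\ \le\ 1+2k+6k\log k .$$

### 3.4 Arithmetic cost

The pool has $O(k\log k)$ sets. Store the numerator and denominator of each root. Freezing one bidder then costs $O(k\log k)$ operations, as does finding the smallest root at the start of a phase. Within a phase, the smallest root belongs to the set just added. Preparing and reading a call costs $O(n)$. The total is $O(nk\log k)$.

Suppose all bids are multiples of $1/q$, and phase $j$ freezes $a_j$ bidders. By induction, the $j$-th freezing level is a multiple of $1/(qa_1\cdots a_j)$. Since $\sum_j a_j=k$, we have $\prod_j a_j\le2^k$. A root has one further factor of at most $k$ in its denominator, and all magnitudes are $O(k^2)$. So these numbers have $O(k+\log q)$ bits. This proves Theorem 1. $\blacksquare$

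## 4. The lower bound: proof of Theorem 2

The adversary keeps the bidders in blocks of equal utility. It makes the algorithm spend $\Omega(|B|)$ queries on a block $B$, then splits $B$ into two nearly equal halves and recurses on both. The difficulty is to show that earlier queries have spoiled neither half. A small buffer block between the halves makes this possible.

### 4.1 Reduction to cap queries

Let $E=\{1,\dots,k\}$. A *cap system* is a function $c:2^E\to\mathbb R$ with $c(\emptyset)=0$ and $0<c(T)\le|T|$ for $T\neq\emptyset$. Let
$$Q(c)=\{y\in\mathbb R^E_{\ge0}: y(T)\le c(T)\text{ for all }T\subseteq E\}.$$
A *cap query* $p\in\mathbb R^E$ returns a maximizer $T$ of $p(T)-c(T)$, together with $c(T)$.

Given $c$, form an auction with item set $E$ and $k+1$ bidders:

- Bidder $i\in E$ values a bundle at $1$ if it contains item $i$, and at $0$ otherwise.
- A rival $\rho$ values a bundle $S$ at $\max_{T\subseteq S}(|T|-c(T))$.

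Dividing all bids by $k$ puts them in $[0,1]$; we ignore this scaling. The maximum welfare is $k$, and $E$ is the only winner set.

For a truncation $\pi$, let $p_i=\min(\pi_i,1)$ for $i\in E$. Then
$$V(\pi)=\sum_{i\in E}(1-p_i)+\max\Bigl\{0,\ \max_T\bigl(p(T)-c(T)\bigr)-\pi_\rho\Bigr\}.\tag{3}$$
An optimal allocation gives the rival a maximizer $T$ if the second term is positive, and nothing otherwise. It gives each remaining item $i$ with $p_i<1$ to bidder $i$. So one cap query answers one oracle call.

By Lemma 4, $H(\pi)$ equals $\pi_\rho+\sum_{i\in E}(\pi_i-p_i)$ plus the second term of (3). All these summands are nonnegative, and $Q(c)\subseteq[0,1]^E$. Hence the core is $Q(c)\times\{0\}$.

It therefore suffices to bound the number of cap queries needed to find the leximin point of $Q(c)$.

### 4.2 Parameters

Let $J=\lfloor(\log k)/5\rfloor$ and $r=\lceil\sqrt k\rceil$. Let $d$ be the largest multiple of $12$ with $(2^{J+1}-1)d\le k$. Put $s_j=(2^{j+1}-1)d$. Then
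$$s_0=d,\qquad s_j=2s_{j-1}+d,\qquad d=\Theta(k^{4/5}),\qquad s_J=k-O(k^{1/5}).$$
We take $k$ large enough that
$$2^{J+1}r\le d/6,\qquad k^3e^{-d/18}<1,\qquad k(k+1)^{2J}\le2^k.\tag{4}$$

### 4.3 The adversary's state and operations

The adversary maintains:

- an ordered partition of $E$ into *blocks*, of which an initial segment is *frozen* and the rest are *active*;
- a vector $x\in(0,1]^E$ that is constant on each block;
- a status, *live* or *dead*, for every subset of $E$;
- a margin $\sigma>0$.

The *profile* of a set $T$ is the vector of sizes $|T\cap B|$ over the active blocks $B$. There will never be more than $2J+1$ active blocks.

The current cap system is defined as follows. For a live set, $c(T)$ is the current value of $x(T)$. For a dead set, $c(T)$ is the value that $x(T)$ had when $T$ died. The vector $x$ only decreases, and only on active elements. Hence $x\in Q(c)$ at all times, and every live set is tight at $x$.

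We maintain two invariants.

- **(I1)** The value of $x$ is at least $\sigma$ on the first block, and it increases by at least $\sigma$ from each block to the next.
- **(I2)** Every past answer is correct for the current $c$. For each past query $p$, every live set $T$ with nonzero profile has $p(T)-c(T)$ at least $\sigma$ below the maximum.

Suppose we lower $x$ on active elements by a total of at most $\sigma/2$. Only the caps of live sets with nonzero profile change, each by at most $\sigma/2$. So (I2) survives with margin $\sigma/2$. If the decrease is constant on blocks, then so does (I1).

Initially all sets are live and $\sigma=1/2$. There is a frozen block of size $k-s_J$ with $x=1/2$ (omitted if empty), followed by an active block of size $s_J$ with $x=1$.

There are three operations. In each, $\tau$ denotes $2^{-3k-2}\sigma$.

**Freeze.** Declare the first active block frozen. Both invariants are preserved.

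**Split.** Replace the first active block by three consecutive blocks $B_1,D,B_2$. Lower $x$ by $2\tau$ on $B_1$ and by $\tau$ on $D$, and set $\sigma\leftarrow\tau$. The total decrease is at most $2k\tau$, which is less than half the old margin. The two new gaps between blocks equal $\tau$. So both invariants are preserved.

**Answer a query $p$.** Let $v_i=(k+1)^{j-1}$ on the $j$-th active block, and $v_i=0$ on frozen elements. Sets with different profiles have different integer values $v(T)$. By (4), $v(E)\le2^k$.

Choose an integer $a\in[0,2\cdot4^k]$ such that, after the update $x\leftarrow x-a\tau v$, the vector $z=p-x$ satisfies
$$|z(T)-z(T')|\ge\tau\quad\text{whenever }T,T'\text{ have different profiles}.\tag{5}$$
Such an $a$ exists because each of the fewer than $4^k$ pairs excludes at most two integers. The total decrease is at most $2^{3k+1}\tau=\sigma/2$.

Let $z^*$ be the maximum of $z(T)$ over live sets, and let $K$ be the family of live sets with $z(T)>z^*-\tau$. By (5), all members of $K$ have the same profile. If this profile is nonzero, all members of $K$ die. Otherwise no set dies. In particular, $\emptyset$ is always live.

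Return a maximizer of $p(T)-c(T)$ over all sets, with its cap. For a repeated query, return the earlier answer. Set $\sigma\leftarrow\tau$.

The maximum of $p(T)-c(T)$ is at least $z^*$, and every surviving live set with nonzero profile has value at most $z^*-\tau$. So (I2) also holds for the new query.

**What we use about deaths.** The *center* of a query is the set $P$ of active elements with $z_i>0$. A *flip toward $P$* either adds to a set an element of $P$ that it lacks, or deletes from it an active element outside $P$.

Applying (5) to $\{i\}$ and $\emptyset$ gives $|z_i|\ge\tau$ for every active $i$. So each flip raises $z(T)$ by at least $\tau$, and flipping a member of $K$ takes its value above $z^*$. This gives two facts.

- **(K1)** All sets that die at one query have the same profile, and it is nonzero.
- **(K2)** If $T$ dies at a query with center $P$, then every set obtained from $T$ by one or more flips toward $P$ was dead before that query.

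### 4.4 The schedule

The adversary runs the following procedure on the initial active block. Whenever it is called, $B$ is the first active block and has size $s_j$ for some $j$.

> **Play$(B)$.** If $j=0$, freeze $B$ and return. Otherwise:
>
> 1. Set $R=B$ and answer the next $s_{j-1}/12$ queries. After each one, if its center $P$ meets $R$, delete one element of $P\cap R$ from $R$. These queries form the *stage of $B$*.
> 2. Split $B$ into $B_1,D,B_2$ of sizes $s_{j-1},d,s_{j-1}$, with $B_1\subseteq R$.
> 3. Run Play$(B_1)$, freeze $D$, and run Play$(B_2)$.

Step 2 is possible because $|R|\ge s_j-s_{j-1}/12\ge s_{j-1}$. Each level of recursion adds at most two active blocks, so there are at most $2J+1$, as promised. The blocks do not change during a stage.

The total number of queries answered is
$$M=\sum_{j=1}^J2^{J-j}\frac{s_{j-1}}{12}=\frac d{12}\bigl((J-1)2^J+1\bigr)\ge\frac{(J-1)s_J}{24}=\left(\tfrac1{120}-o(1)\right)k\log k.\tag{6}$$
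Also $M\le Jk\le k^2$.

### 4.5 Every element keeps a bottleneck

A *witness* for a frozen element $i$ is a live set that contains $i$ and meets no block after the block of $i$. A witness consists of frozen elements, so by (K1) it never dies.

**Lemma 9.** Suppose that when Play$(B)$ starts, there is a set $L$ of frozen elements such that $L\cup U$ is live for every $U\subseteq B$. Then, when Play$(B)$ returns, every element of $B$ has a witness.

*Proof.* We use induction on $j$. If $j=0$, then $L\cup B$ is a witness for all elements of $B$. Now let $j\ge1$.

**Step 1: the lower half.** We show that throughout the stage of $B$, the set $L\cup U$ is live for every $U\subseteq R$.

Suppose this holds before a query with center $P$, and that $L\cup U$ dies at this query for some $U\subseteq R$. The set $L\cup(P\cap R)$ was live, and it is obtained from $L\cup U$ by zero or more flips toward $P$. By (K2), $U=P\cap R$. By (K1), $U\ne\emptyset$. The procedure therefore deletes an element of $U$ from $R$, which restores the property.

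Since $B_1\subseteq R$, the induction hypothesis applies to Play$(B_1)$ with the same $L$. It gives witnesses for all elements of $B_1$.

**Step 2: a set far from all centers.** Consider the moment when Play$(B_1)$ returns. The set $B_1\cup D$ is now divided into blocks of size $d$, which we call *cells*. There is a set $Y\subseteq B_1\cup D$ such that
$$|(Y\triangle P)\cap Z|\ge d/3\quad\text{for every cell }Z\text{ and every center }P\text{ so far}.\tag{7}$$
Indeed, for uniformly random $Y$, each condition fails with probability at most $e^{-d/18}$ by Hoeffding's inequality. There are at most $kM\le k^3$ conditions, so (4) and a union bound give the claim. The set $Y$ is used only in the analysis, and the adversary's moves do not depend on it.

Let $\mathcal U=\{L\cup U:U\subseteq B\}$. For $T\in\mathcal U$, put
$$\delta(T)=|(T\triangle Y)\cap(B_1\cup D)|.$$
Suppose $\delta(T)\le d/6$, and let $P$ be a center so far. By (7), $T$ differs from $P$ on at least $d/6$ elements of every cell. Taking the more frequent kind of difference gives:

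> $(\ast)$ Every union of cells $X$ contains $|X|/12$ elements that are either all in $P\setminus T$ or all in $T\setminus P$.

**Step 3: every $T\in\mathcal U$ with $\delta(T)\le1$ is live at this moment.** All members of $\mathcal U$ were live when Play$(B)$ started. So a dead member died either in the stage of $B$ or in one of the at most $2^J-1$ stages inside Play$(B_1)$. We prove two claims.

*(a) No $T\in\mathcal U$ with $\delta(T)\le d/6$ died in the stage of $B$.*

Suppose one did, at a query with center $P$. Apply $(\ast)$ with $X=B_1$, and flip $0,1,\dots,s_{j-1}/12$ of the elements it provides. This gives $s_{j-1}/12+1$ members of $\mathcal U$ with distinct profiles. By (K2), all of them were dead after that query. They were live when the stage began, so all died during the stage. But the stage has only $s_{j-1}/12$ queries, which contradicts (K1).

*(b) If $T\in\mathcal U$ with $\delta(T)\le d/6$ died in a stage inside Play$(B_1)$, then some $T'\in\mathcal U$ with $\delta(T')\le\delta(T)+2r$ died in an earlier stage.*

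Let $T$ die in the stage of a block $B'\subseteq B_1$, at a query with center $P$. Both $B'$ and $D$ are unions of cells, and they are distinct active blocks throughout this stage.

By (4), $r\le d/12$. So $(\ast)$ provides $r$ flips of a single kind in $B'$, and $r$ flips of a single kind in $D$. Perform $\alpha$ of the former and $\beta$ of the latter, for $0\le\alpha,\beta\le r$. This gives $(r+1)^2>k$ members of $\mathcal U$ with distinct profiles.

By (K2), all of them were dead after that query. The stage has at most $k$ queries, so by (K1) one of them died before the stage began. It differs from $T$ in at most $2r$ elements. This proves (b).

Now suppose some $T\in\mathcal U$ with $\delta(T)\le1$ is dead. Apply (b) repeatedly. Each application moves to an earlier stage, so there are at most $2^J-1$ applications. By (4), the value of $\delta$ never exceeds
$$1+2r(2^J-1)\le2^{J+1}r\le d/6.$$
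We must therefore reach a set that died in the stage of $B$, contradicting (a).

**Step 4: the buffer and the upper half.** By Step 3, the set $L\cup Y\cup\{i\}$ is live for every $i\in D$. Once $D$ is frozen, it is a witness for $i$.

Also by Step 3, $(L\cup Y)\cup U$ is live for every $U\subseteq B_2$. So the induction hypothesis applies to Play$(B_2)$, with $L\cup Y$ in place of $L$. $\square$

### 4.6 Conclusion of the proof

Suppose a deterministic algorithm always makes at most $M$ queries. Run it against the adversary, adding arbitrary queries if it stops early.

The last operation of the schedule freezes the last block, after all $M$ queries have been answered. Just before this operation, consider two options: leave $x$ unchanged, or lower it by $\tau$ on that block. Each option yields a cap system. In both, (I1) and (I2) hold with margin $\sigma/2$, so both are consistent with every answer given. They have the same live sets.

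By Lemma 9 with $L=\emptyset$, every element of the initial active block has a witness. The initial frozen block is a witness for its own elements. A witness $T$ for $i$ is tight because it is live, and $x_i=\max_{j\in T}x_j$ by (I1).

By Lemma 5, the final $x$ is therefore the leximin point under each option. The two vectors differ, so the algorithm is wrong on one of the two instances. With (6), this gives the stated bound.

Finally, $\sigma$ is updated at most $M+2^J=O(k\log k)$ times, each time by a factor $2^{-3k-2}$. Every value that $x$ ever takes is an integer multiple of the final $\tau$, which is a power of $1/2$ and is at least $2^{-O(k^2\log k)}$. So all bid values have $O(k^2\log k)$ bits. $\blacksquare$

## 5. Bidder optimality alone: proof of Theorem 3

**Upper bound.** After the initial call, set $x=0$ and process the winners one at a time. When winner $i$ is processed, $x$ is in the core and $x_i=0$. The largest feasible value of $x_i$ is
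$$u=\min_{T\ni i}\bigl(f(T)-x(T)\bigr),$$
and $0\le u\le f(\{i\})\le1$.

Query $x$ with its $i$-th coordinate replaced by $1$. Sets that avoid $i$ have violation at most $0$. The largest violation among sets containing $i$ is $1-u\ge0$. So the call returns $H=1-u$, and we set $x_i=u$.

Bidder $i$ now lies in a tight constraint. It stays tight, because $x$ only increases and remains in the core. The losers lie in the tight set $N\setminus W$. At the end every bidder lies in a tight constraint, so $x$ is bidder-optimal. This takes $k+1$ calls and $O(nk)$ operations.

**Lower bound.** Fix $\gamma\in(\varepsilon,1)$. There are $k$ items, and bidder $i\le k$ values a bundle at $1$ if it contains item $i$. There is also a rival.

- In instance $I_0$, the rival values every nonempty bundle at $\gamma$.
- In instance $I_j$, for $1\le j\le k$, the rival values a bundle at $\gamma$ if it contains an item other than $j$.

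All other values are $0$. In every instance the winners are $1,\dots,k$.

On the winners' coordinates, the core of $I_0$ is $[0,1-\gamma]^k$. The core of $I_j$ is the same box with its $j$-th side replaced by $[0,1]$. An ε-bidder-optimal point of $I_j$ therefore has $\pi_j\ge1-\varepsilon>1-\gamma$. So no output is correct for both $I_0$ and $I_j$.

For each query, fix an optimal allocation for $I_0$ in which the rival receives at most one item. Unless that item is $j$, the allocation has the same welfare in $I_j$. It is then also optimal for $I_j$, because no bid in $I_j$ is higher than in $I_0$. In that case, let the oracle for $I_j$ give the same answer.

With the same random bits, the runs on $I_0$ and $I_j$ coincide unless some call in the run on $I_0$ assigns item $j$ to the rival. For a correct deterministic algorithm, this must happen for every $j$, which takes $k$ calls. For an algorithm with success probability $2/3$, it must happen with probability at least $1/3$ for every $j$. The expected number of calls on $I_0$ is then at least $k/3$. $\blacksquare$

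## 6. Scope

The lower bounds concern access through the truncated-bid oracle, which is how the algorithms of [1] and [2] access the bids. They do not restrict algorithms that exploit a particular bidding language.

Theorem 2 is for deterministic algorithms. By Theorems 1 and 3, the randomized complexity of the leximin core point lies between $\Omega(k)$ and $O(k\log k)$, and I leave its exact order open.
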